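\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ghat}{\widehat{G}}
\newcommand{\dn}{\Delta_{n-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Expansion Threshold of Random Sum Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an abelian group of order $n$ and rank $\ell$. The sum complex $X_{A,k}$ of a set
$A\subset G$ has vertex set $G$, contains all faces of dimension less than $k$, and has as its
$k$-faces the $(k+1)$-sets whose sum lies in $A$. Beit-Aharon and Meshulam showed that for fixed
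$k$ and $\epsilon$, a random set $A$ of size $m=\lceil 4k^2\epsilon^{-2}\log n\rceil$ gives a
spectral gap $\mu_{k-1}(X_{A,k})\geq(1-\epsilon)m$ with probability tending to $1$.

We determine the required size of $A$ for every $G$, up to an absolute constant factor. For fixed
$k\geq 2$ and $\epsilon\leq 1/8$ it is
\[
\Theta\left(\frac{k(\log n+\ell\log k)}{\epsilon^2}\right).
\]
The proof also shows that $O(\epsilon^{-2}s\log n)$ random rows of the discrete Fourier matrix
have the restricted isometry property of order $s$, provided that
$\log n\geq C(s+\log\frac1\epsilon)^4$.
\end{abstract}

\section{Introduction}
\label{s:intro}

Throughout, $G$ is a finite abelian group of order $n$, and $\ell$ is its \emph{rank}, the least
size of a generating set. Write $\dn$ for the simplex whose vertices are the elements of $G$.
Given $A\subset G$ and $1\leq k<n$, the \emph{sum complex} $X_{A,k}\subset\dn$ consists of all
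subsets of $G$ with at most $k$ elements, and of those $(k+1)$-subsets whose sum belongs to $A$.
These complexes were introduced by Linial, Meshulam and Rosenthal \cite{LMR}, and their homology
for $G=\Z_p$ was computed in \cite{LMR,M14}.

The \emph{spectral gap} $\mu_{k-1}(X_{A,k})$ is the least eigenvalue of the reduced $(k-1)$-th
Laplacian of $X_{A,k}$ (see Section \ref{s:lap}). It never exceeds $|A|+k$. Beit-Aharon and
Meshulam proved the following counterpart of the Alon--Roichman theorem \cite{AR}. Logarithms are
natural, and random subsets of a given size are uniformly distributed.

\begin{theorem}[\cite{BM}]
\label{t:bm}
If $n>2^{10}k^8\epsilon^{-8}$ and $A\subset G$ is a random set of size
$m=\lceil 4k^2\epsilon^{-2}\log n\rceil$, then
$\Pr[\,\mu_{k-1}(X_{A,k})<(1-\epsilon)m\,]<6/n$.
\end{theorem}

The factor $k^2$ appears again in Meshulam's later result on balanced Cayley complexes \cite{M22}.
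We find the correct dependence on $k$, on $\epsilon$ and on the group. Let
\[
m_0=m_0(G,k,\epsilon)=\frac{k(\log n+\ell\log k)}{\epsilon^2}.
\]

\begin{theorem}
\label{t:upper}
There is an absolute constant $C$ with the following property. Let $k\geq 1$, $0<\epsilon<1$ and
$\log n\geq C(k+\log\frac1\epsilon)^4$. If $A\subset G$ is a random set of size $m\geq Cm_0$, then
\[
\Pr\big[\,\mu_{k-1}(X_{A,k})<(1-\epsilon)m\,\big]\leq\frac1n.
\]
\end{theorem}

\begin{theorem}
\label{t:lower}
Fix $k\geq 2$ and $0<\epsilon\leq 1/8$. If $A\subset G$ is a random set of size
$1\leq m\leq m_0/4000$, then
\[
\Pr\big[\,\mu_{k-1}(X_{A,k})<(1-\epsilon)m\,\big]=1-o(1)
\]
as $n\to\infty$, uniformly in $G$ and $m$.
\end{theorem}

\noindent
{\bf Example:} For cyclic groups the threshold has order $\epsilon^{-2}k\log n$. For $G=\Z_2^\ell$
it has order $\epsilon^{-2}k\log k\log n$. Since $2^\ell\leq n$, no group requires more than this.
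\medskip

Both theorems are proved by passing to a sampling problem. A function on a compact abelian group
is \emph{$s$-sparse} if it is a linear combination of at most $s$ characters. Norms of such
functions are taken with respect to the Haar probability measure. Let
\[
\nu_s(A)=\min\Big\{\sum_{a\in A}|f(a)|^2~:~f \text{ is $s$-sparse on $G$},~\|f\|_2=1\Big\}.
\]

\begin{theorem}
\label{t:gap}
For every $A\subset G$ we have $\mu_{k-1}(X_{A,k})\geq\nu_{k+1}(A)$. If $k\geq2$ and $n>k^3$, then
also $\mu_{k-1}(X_{A,k})\leq\nu_k(A)$.
\end{theorem}

The main work goes into the next result, which gives the \emph{restricted isometry property} for a
random set of rows of the Fourier matrix of $G$.

\begin{theorem}
\label{t:rip}
There is an absolute constant $C$ with the following property. Let $s\geq2$, $0<\epsilon<1$ and
$\log n\geq C(s+\log\frac1\epsilon)^4$. Let $A\subset G$ be a random set of size
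$m\geq C\epsilon^{-2}s(\log n+\ell\log s)$. Then with probability at least $1-1/n$, every
$s$-sparse $f$ on $G$ satisfies
\[
(1-\epsilon)\|f\|_2^2\leq\frac1m\sum_{a\in A}|f(a)|^2\leq(1+\epsilon)\|f\|_2^2.
\]
\end{theorem}

\noindent
{\bf Remarks:}

\noindent
1. The restricted isometry property of random Fourier matrices was studied by Cand\`es and Tao
\cite{CT}, Rudelson and Vershynin \cite{RV}, Bourgain \cite{Bo}, and Haviv and Regev \cite{HR},
among others. The best previous bound known to us is due to Burstein, Iosevich and Krause
\cite{BIK}. They show that $O(\epsilon^{-5}s\log\frac{2s}{\epsilon}\log\frac{2en}{s})$ rows
suffice, and remark that $\epsilon^{-5}$ can be lowered to $\epsilon^{-2}\log\frac2\epsilon$.
Their theorem applies to all flat unitary matrices and does not require $s$ to be small. In its
range, Theorem \ref{t:rip} removes the logarithms of $1/\epsilon$ for all groups, and removes the
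factor $\log s$ for groups of bounded rank.

\noindent
2. It is conjectured that for $G=\Z_n$ and fixed $\epsilon$, $O(s\log n)$ rows suffice (see
\cite{RV} and the discussion in \cite{BLLMR}). Theorem \ref{t:rip} proves this for
$s\leq c(\log n)^{1/4}$. We do not prove it for larger $s$.

\noindent
3. At fixed $\epsilon$ and in suitable ranges of $s$, lower bounds of order $s\log n$ for $\Z_n$
were obtained by Bandeira, Lewis and Mixon \cite{BLM}. Lower bounds of order $s\ell\log s$ for
$\Z_p^\ell$ are due to B{\l}asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR,Rao}. Our proof of
Theorem \ref{t:lower} follows them in applying the second moment method to subgroups.
\medskip

Section \ref{s:lap} contains the proof of Theorem \ref{t:gap}. In Section \ref{s:hy} we establish
our main tool, a weighted Hausdorff--Young inequality (Theorem \ref{t:hy}). In Section \ref{s:rel}
we classify tuples of characters by their short relations and carry out a union bound. These are
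combined in Section \ref{s:upper} to prove Theorems \ref{t:rip} and \ref{t:upper}. Theorem
\ref{t:lower} is proved in Section \ref{s:lower}, and Section \ref{s:con} lists some open
questions. Unless indicated otherwise, constants in $O(\cdot)$ are absolute.

\section{Laplacians and Sparse Functions}
\label{s:lap}

For a complex $X$, let $C^j(X)$ be the space of complex skew-symmetric functions on ordered
$j$-faces, with $C^{-1}(X)=\mathbb{C}$. Its inner product is the sum of $\phi\overline{\psi}$ over
the $j$-faces, each taken once. Let $d_j:C^j(X)\to C^{j+1}(X)$ be the coboundary map. The reduced
$(k-1)$-th Laplacian is $d_{k-2}d_{k-2}^*+d_{k-1}^*d_{k-1}$. If $X\subset\dn$ contains the
$(k-1)$-skeleton of $\dn$, then by \cite[Proposition 2.2]{BM}
\begin{equation}
\label{e:var}
\mu_{k-1}(X)=\min\big\{\|d_{k-1}\phi\|_X^2~:~\phi\in\ker d_{k-2}^*,~\|\phi\|_X=1\big\}.
\end{equation}
We write the character group $\ghat$ multiplicatively, and put
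$\widehat{1_A}(\eta)=\sum_{a\in A}\overline{\eta(a)}$. The following computation refines those in
\cite{LMR} and \cite[Section 3]{BM}.

\begin{proof}[\bf Proof of Theorem \ref{t:gap}]
For $\chi=(\chi_1,\ldots,\chi_j)\in\ghat^j$ let
$e_\chi(x_1,\ldots,x_j)=n^{-j/2}\det(\chi_a(x_b))_{a,b}$. Choosing one ordering of each $j$-subset
of $\ghat$ gives an orthonormal basis of $C^{j-1}(\dn)$, by the Cauchy--Binet formula. Expansion
along the first row shows that $d_{j-1}e_\chi=\sqrt n\,e_{(1,\chi)}$ in $\dn$. Hence
$\ker d_{k-2}^*$ is spanned by the $e_\chi$ with $\chi\in(\ghat\setminus\{1\})^k$. The map
$n^{-1/2}d_{k-1}$ takes this space isometrically onto the span $W\subset C^k(\dn)$ of the basis
vectors that involve the trivial character.

Let $T_\eta$ be multiplication by $\eta(x_0+\cdots+x_k)$ on $C^k(\dn)$, so that
$T_\eta e_\chi=e_{\eta\chi}$. By (\ref{e:var}) and Fourier inversion, $\mu_{k-1}(X_{A,k})$ is the
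minimum of $Q(\psi)/\|\psi\|^2$ over $0\neq\psi\in W$, where
\[
Q(\psi)=n\sum_{\substack{\sigma\in X_{A,k}\\ \dim\sigma=k}}|\psi(\sigma)|^2
=\sum_{\eta\in\ghat}\widehat{1_A}(\eta)\,(T_\eta\psi,\psi).
\]
This form is block diagonal, with one block for each translation class of $(k+1)$-subsets of
$\ghat$. Fix such a subset $S$, its basis vector $e$, and its stabilizer
$H=\{\zeta:\zeta S=S\}$. Then $T_\zeta e=\sgn(\zeta)e$ for $\zeta\in H$, where
$\sgn:H\to\{\pm1\}$ is a homomorphism, and $(T_\eta e,e)=0$ for $\eta\notin H$. The elements of the
block are the vectors
\[
\psi=\sum_{\xi\in S}c_\xi\,T_{\xi^{-1}}e,\qquad\text{where }
c_{\zeta\xi}=\sgn(\zeta)c_\xi\text{ for all }\zeta\in H.
\]
Put $f=\sum_{\xi\in S}\overline{c_\xi}\,\xi$. Then $\|\psi\|^2=|H|\,\|f\|_2^2$ and
\[
Q(\psi)=\sum_{\xi,\xi'\in S}\sum_{\zeta\in H}\sgn(\zeta)\,c_\xi\overline{c_{\xi'}}\,
\widehat{1_A}(\zeta\xi\xi'^{-1})
=|H|\sum_{\xi,\xi'\in S}c_\xi\overline{c_{\xi'}}\,\widehat{1_A}(\xi\xi'^{-1})
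=|H|\sum_{a\in A}|f(a)|^2.
\]
This proves the first assertion.

If $H$ is trivial, then every $f$ in the span of $S$ occurs. For the second assertion it therefore
suffices to extend any $k$-set $S_0$ to a $(k+1)$-set with trivial stabilizer. As $n>k^3$, we can
take $S=S_0\cup\{\xi\}$ with $\xi\notin S_0S_0S_0^{-1}$. Suppose that $\zeta\neq1$ stabilizes $S$.
Then $\zeta\xi\in S_0$, and since $k\geq2$ there is an $\eta\in S_0$ with $\zeta\eta\in S_0$. Thus
$\xi=(\zeta\xi)\eta(\zeta\eta)^{-1}\in S_0S_0S_0^{-1}$, a contradiction.
\end{proof}

\section{A Weighted Hausdorff--Young Inequality}
\label{s:hy}

Fix an integer $s\geq2$ and let $\lambda_0=e^{-20}$. For $0<\lambda\leq\lambda_0$ define
\[
\theta=\frac{20}{\log(1/\lambda)},\qquad r=2+\theta,\qquad q=\frac{r}{r-1},\qquad
\gamma=\frac{2\lambda}{\log s},\qquad \frac1{q_1}=\frac1q+\gamma .
\]
Then $q_1<q<2<r\leq3$. The Hausdorff--Young inequality states that
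$\|\sum_\xi c_\xi\xi\|_r\leq\|c\|_q$ on any compact abelian group.

Let $Y$ be a compact abelian group, and let $\E$ denote the Haar average on $Y$. Let
$b_1,\ldots,b_d$ be characters of $Y$, and let $o_i\in\{1,2,\ldots,\infty\}$ be the order of $b_i$
modulo $\langle b_1,\ldots,b_{i-1}\rangle$. We call a sum $g=\sum_{i=1}^d\rho_i\omega_ib_i$
\emph{admissible} if
\[
|\omega_i|=1\qquad\text{and}\qquad 0\leq\rho_i\leq\min\Big\{1,\frac{\log o_i}{\log s}\Big\}
\qquad(1\leq i\leq d).
\]

\begin{theorem}
\label{t:hy}
If $g$ is admissible and $f$ is $s$-sparse on $Y$ with $\|f\|_2\leq1$, then
\[
\E\big[|f|^re^{\lambda\re g}\big]\leq 2s^{\theta/2}\exp\Big(4\lambda^2\sum_i\rho_i^2\Big).
\]
\end{theorem}

The unweighted inequality gives such a bound with $\lambda\sum\rho_i$ in the exponent. The
quadratic exponent means that, on the set where $f$ is large, $g$ is subgaussian with respect to
$|f|^2$ times Haar measure. This may be compared with Chang's lemma \cite{Ch}, which loses the
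logarithm of the density of the set.

We first treat a single character. Let $Z=\Z_o$, or $Z=\Z$ if $o=\infty$, and let $z$ be Haar
distributed on the dual group of $Z$, viewed as a subgroup of the unit circle $\T$. Let $c$ be a
finitely supported function on $Z$ with $\|c\|_q=1$. Put $P(z)=\sum_jc_jz^j$ and $u_j=|c_j|^q$, so
that $u$ is a probability vector. Define
\[
\Delta(t)=1-\sum_j\sqrt{u_ju_{j+t}}=\frac12\sum_j\big(\sqrt{u_j}-\sqrt{u_{j+t}}\big)^2,
\qquad \delta=\sum_{a,b}u_au_b\,\Delta(a-b).
\]
The next claim is a quantitative form of the fact that near-extremizers of the Hausdorff--Young
inequality are close to cosets. The idea goes back to Fournier \cite{Fo}; see also \cite{ET,CC}.

\begin{claim}
\label{c:stab}
(i) $\E|P|^r\leq e^{-\theta\delta/2}$.

\noindent
(ii) If $\delta\leq10^{-3}$, then $H=\{t:\Delta(t)\leq1/200\}$ is a subgroup of $Z$, and some coset
of $H$ has $u$-mass at least $1-200\delta$.
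\end{claim}

\begin{proof}[\bf Proof]
(i) Let $|v_j|=u_j^{3/4}$ for all $j$. The inequality of the means gives
\[
(u_au_bu_{a'}u_{b'})^{3/4}\leq
\tfrac12\big(u_au_b\sqrt{u_{a'}u_{b'}}+u_{a'}u_{b'}\sqrt{u_au_b}\big).
\]
Summing over $a-b=a'-b'$, we get $\|\sum_jv_jz^j\|_4^4\leq1-\delta$. We now interpolate as in the
Riesz--Thorin theorem. Let $\psi=(|P|/\|P\|_r)^{r-1}$, so that $\|\psi\|_q=1$. With
$\sgn w=w/|w|$ and zero terms omitted, let
\[
\Phi(\zeta)=\E\Big[\Big(\sum_j\sgn(c_j)\,u_j^{1/2+\zeta/4}z^j\Big)\,
\overline{\sgn P}\;\psi^{q(1/2+\zeta/4)}\Big].
\]
This function is bounded and analytic for $0\leq\re\zeta\leq1$. By H\"older's inequality,
$|\Phi|\leq1$ when $\re\zeta=0$, and $|\Phi|\leq(1-\delta)^{1/4}$ when $\re\zeta=1$. Since
$\Phi(2\theta/r)=\|P\|_r$, the three lines theorem yields $\|P\|_r^r\leq(1-\delta)^{\theta/2}$.

(ii) We have $\Delta(-t)=\Delta(t)$ and $\Delta(t+t')\leq2\Delta(t)+2\Delta(t')$. By
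Cauchy--Schwarz,
\begin{equation}
\label{e:tv}
1-\sum_j\min\{u_j,u_{j+t}\}=\frac12\sum_j|u_j-u_{j+t}|\leq\sqrt{2\Delta(t)}.
\end{equation}
Multiply $\Delta(t)\leq2\Delta(a+t-b)+2\Delta(a-b)$ by $\min\{u_a,u_{a+t}\}u_b$ and sum over $a$
and $b$. This gives $\Delta(t)\big(1-\sqrt{2\Delta(t)}\big)\leq4\delta$. If $t\in H+H$ then
$\Delta(t)\leq1/50$, and hence $\Delta(t)\leq5\delta\leq1/200$. So $H$ is a subgroup. Finally,
$\sum_{a-b\notin H}u_au_b\leq200\delta$, so $u(b+H)\geq1-200\delta$ for some $b$.
\end{proof}

\begin{proposition}
\label{p:one}
Let $|\omega|=1$ and $0\leq\rho\leq\min\{1,\log o/\log s\}$. For every finitely supported $c$ on
$Z$,
\[
\E\big[|P|^re^{\lambda\rho\re(\omega z)}\big]\leq e^{4\lambda^2\rho^2}\|c\|_{q_1}^r.
\]
\end{proposition}

\begin{proof}[\bf Proof]
We may assume that $o\geq2$ and $\|c\|_q=1$. Then $\|c\|_{q_1}\geq1$ and $\|P\|_r\leq1$. If
$\delta\geq2\lambda/\theta$, the left side is at most $1$ by Claim \ref{c:stab}(i). Otherwise
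\[
200\delta\leq20\lambda\log(1/\lambda)\leq\sqrt\lambda,
\]
and Claim \ref{c:stab}(ii) applies. There are two cases.

\emph{Case 1: $H=Z$.} As $u$ is finitely supported, $o$ is finite. Averaging (\ref{e:tv}) over $t$
gives $\sum_j(u_j-1/o)_+\leq1/10$. The entries $u_j>5/(4o)$ satisfy $u_j\leq5(u_j-1/o)$, so their
sum is at most $1/2$. Thus the entropy $h(u)=-\sum u_j\log u_j$ is at least
$\frac12\log(4o/5)\geq\frac13\log o$. By Jensen's inequality,
\[
\|c\|_{q_1}^{q_1}=\sum_ju_j\cdot u_j^{-\gamma q_1}\geq e^{\gamma q_1h(u)}.
\]
Hence $\|c\|_{q_1}^r\geq o^{2\gamma/3}\geq e^{\lambda\rho}$, while the left side is at most
$e^{\lambda\rho}$.

\emph{Case 2: $H\neq Z$.} Multiplying $P$ by a power of $z$, we may assume that
$\eta=u(Z\setminus H)\leq\sqrt\lambda$. Write $P=P_0+P_1$, where $P_0=\sum_{j\in H}c_jz^j$, and let
$\beta=\eta^{1/q}$. By Hausdorff--Young, $\E|P_0|^r\leq1-\eta$ and $\|P_1\|_r\leq\beta$.

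Replace $z$ by $zw$ and average over $w$ in the annihilator of $H$. This leaves $P_0$ unchanged. It
annihilates $P_1$, and also $z$, because $H$ does not contain the generator of $Z$. Therefore
\[
\E\big[|P_0|^\theta\overline{P_0}P_1\big]=0\qquad\text{and}\qquad\E\big[|P_0|^rz\big]=0.
\]
Taylor's theorem gives the pointwise bounds
\begin{align*}
|P|^r&\leq|P_0|^r+r|P_0|^\theta\re(\overline{P_0}P_1)+3\big(|P_0|^\theta+|P|^\theta\big)|P_1|^2,\\
\big||P|^r-|P_0|^r\big|&\leq3\big(|P_0|^{r-1}+|P|^{r-1}\big)|P_1|.
\end{align*}
By H\"older's inequality it follows that $\E|P|^r\leq1-\eta+6\beta^2$ and
$|\E[|P|^rz]|\leq6\beta$. Since $e^x\leq1+x+x^2$ for $x\leq1$, we obtain
\[
\E\big[|P|^re^{\lambda\rho\re(\omega z)}\big]\leq1-\eta+6\beta^2+6\lambda\rho\beta+\lambda^2\rho^2
\leq1-\eta+9\beta^2+4\lambda^2\rho^2.
\]
Finally, $\beta^2=\eta^{1+\theta/r}\leq\eta\lambda^{\theta/6}=e^{-10/3}\eta\leq\eta/9$.
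\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:hy}]
We iterate Proposition \ref{p:one} by means of Minkowski's inequality, as in Beckner's treatment of
product spaces \cite{Be}. Write $f=\sum x_\xi\xi$, and let $f_K=\sum_{\xi\in K}x_\xi\xi$ for
$K\subset\widehat Y$. For $0\leq i\leq d$ let $V_i=\langle b_1,\ldots,b_i\rangle$, and define
functions on $Y$ by
\[
N_i=\Big(\sum_{K\in\widehat Y/V_i}|f_K|^{q_1}\Big)^{1/q_1},\qquad
W_i=\exp\Big(\lambda\re\sum_{t\leq i}\rho_t\omega_tb_t\Big).
\]
Fix $y\in Y$, and let $w$ be Haar distributed on the annihilator $V_{i-1}^\perp$. Then
$W_{i-1}(yw)=W_{i-1}(y)$, and $b_i(w)$ is Haar distributed on the dual group of $\Z_{o_i}$. A coset
$K=\xi V_i$ is the disjoint union of the cosets $K_j=\xi b_i^jV_{i-1}$, $j\in\Z_{o_i}$, and
\[
|f_K(yw)|=\Big|\sum_jf_{K_j}(y)\,b_i(w)^j\Big|.
\]
Apply Proposition \ref{p:one} to each $K$, with $\omega=\omega_ib_i(y)$. The triangle inequality in
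$L^{r/q_1}$ then gives
\[
\E_w\big[N_i(yw)^rW_i(yw)\big]\leq e^{4\lambda^2\rho_i^2}N_{i-1}(y)^rW_{i-1}(y).
\]
Similarly, Hausdorff--Young on $V_d^\perp$ gives $\E[|f|^rW_d]\leq\E[N_d^rW_d]$. Averaging over $y$
and combining these bounds, we get
$\E[|f|^rW_d]\leq\exp(4\lambda^2\sum\rho_i^2)\|x\|_{q_1}^r$. It remains to note that
\[
\|x\|_{q_1}^r\leq s^{r(1/q_1-1/2)}=s^{\theta/2}e^{2r\lambda}\leq2s^{\theta/2}.\qedhere
\]
\end{proof}

We will use Theorem \ref{t:hy} in the following form. Let $c_0=\lambda_0/8$.

\begin{proposition}
\label{p:tail}
There is an absolute constant $C_0$ such that, for $f$ and $g$ as in Theorem \ref{t:hy} and any
$D\geq\max\{1,\sum\rho_i\}$,
\[
\E\left[1_{\{|f|\geq\sqrt s/D^2\}}\,|f|^2|g|^2
\exp\Big(c_0|g|\min\Big\{\frac{|f|}{\sqrt s},\frac{|g|}{D}\Big\}\Big)\right]\leq C_0D.
\]
\end{proposition}

\begin{proof}[\bf Proof]
Where $|f|\geq\lambda^4\sqrt s$ we have $|f|^\theta\geq e^{-80}s^{\theta/2}$. Also
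$e^{\lambda|g|/2}\leq\sum_{\omega^4=1}e^{\lambda\re(\omega g)}$. Hence Theorem \ref{t:hy} implies
that for all $0<\lambda\leq\lambda_0$
\begin{equation}
\label{e:level}
\E\big[1_{\{|f|\geq\lambda^4\sqrt s\}}|f|^2e^{\lambda|g|/2}\big]\leq8e^{80}e^{4\lambda^2D}.
\end{equation}
Let $v=\max\{D^{-1/2},\min\{|f|/\sqrt s,|g|/D\}\}$, so that $v\leq1$. Partition the set
$\{|f|\geq\sqrt s/D^2\}$ into the parts $Y_i$ on which $2^i\leq v\sqrt D<2^{i+1}$, for $i\geq0$.
Fix a nonempty $Y_i$ and let $\lambda=\lambda_02^i/\sqrt D\leq\lambda_0$. On $Y_i$ we have
\[
|f|\geq\lambda^4\sqrt s\qquad\text{and}\qquad\lambda|g|/8\geq5\lambda^2D-1.
\]
For $i=0$ this follows from $\lambda^2D=\lambda_0^2$. For $i\geq1$ it holds because both
$|f|/\sqrt s$ and $|g|/D$ are at least $\lambda/\lambda_0$. Furthermore, on $Y_i$,
\[
c_0|g|v\leq\lambda|g|/4\qquad\text{and}\qquad
|g|^2/D\leq\lambda_0^{-2}(\lambda|g|)^2\leq128\lambda_0^{-2}e^{\lambda|g|/8}.
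\]
So the integrand on $Y_i$ is $O(D)\,|f|^2e^{\lambda|g|/2-5\lambda^2D}$. By (\ref{e:level}), the
contribution of $Y_i$ is $O(D)\exp(-\lambda_0^24^i)$. The sum over $i$ is $O(D)$.
\end{proof}

\section{Short Relations and Random Sets}
\label{s:rel}

Fix $s\geq2$ and $0<\tau\leq1/s$, and let $\Lambda=\log n+\ell\log s$. For $w\in\mathbb{C}$ and
$u\geq0$, let $[w]_u$ be the point of the disc $\{|\cdot|\leq u\}$ nearest to $w$. For
$I\subset[s]=\{1,\ldots,s\}$, let $\cF_I$ be the family of functions on $\T^s$ of the form
\[
\phi=\re\big[(\alpha_1p+\alpha_2[p]_u)\,\overline g\,\big]-\alpha_3|p|^2
\]
that satisfy $\phi\leq s$ everywhere. Here $p$ and $g$ are linear forms in the coordinates $z_i$,
$i\in I$, with coefficients of modulus at most $1$, the $\alpha_i$ lie in $[-2s^2,2s^2]$, and
$0\leq u\leq s$.

These functions are $s^{O(1)}$-Lipschitz in $z$ and in their $O(s)$ real parameters. Hence all the
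functions $e^\phi$ are $L$-Lipschitz for the metric $\sum_i|z_i-z_i'|$, with a common
$L=e^ss^{O(1)}\geq1$. Let $M=\lceil8s^2L^2/\tau^2\rceil$, so that
$\log M=O(s+\log\frac1\tau)$.

Let $\xi=(\xi_1,\ldots,\xi_s)$ be a tuple of distinct characters of $G$, and write
$\xi^v=\prod\xi_i^{v_i}$ for $v\in\Z^s$. Let $R=R(\xi)$ be the subgroup of $\Z^s$ generated by the
\emph{short relations} of $\xi$, that is, by the $v$ with $\|v\|_\infty\leq M$ and $\xi^v=1$.
Define
\[
Y=\{z\in\T^s:z^v=1\text{ for all }v\in R\},\qquad
\Gamma_R=\{\eta\in\ghat^s:\eta^v=1\text{ for all }v\in R\}.
\]
Then $\widehat Y=\Z^s/R$ and $\xi\in\Gamma_R$. The coordinates $z_1,\ldots,z_s$ are distinct
characters of $Y$. For $I\subset[s]$ let $\pi_I$ be the projection onto the coordinates in $I$, and
let
\[
\rho(I)=\frac{\log|\pi_I\Gamma_R|}{\Lambda}.
\]
This measures the number of choices for $(\xi_i)_{i\in I}$ when $R$ is given. The rank of $G$
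enters the upper bound only through the following claim.

\begin{claim}
\label{c:rho}
Let $o$ be the order of $z_i$ in $\widehat Y$ modulo $\langle z_j:j\in I\rangle$. Then
\[
0\leq\rho(I\cup\{i\})-\rho(I)\leq\min\Big\{1,\frac{\log o}{\log s}\Big\}.
\]
\end{claim}

\begin{proof}[\bf Proof]
The difference equals $\Lambda^{-1}\log|K|$, where $K$ is the kernel of
$\pi_{I\cup\{i\}}\Gamma_R\to\pi_I\Gamma_R$. Clearly $|K|\leq n$. If $o$ is finite, then the $i$-th
coordinate of an element of $K$ satisfies $\eta_i^o=1$, and so $|K|\leq o^\ell$.
\end{proof}

For a function $F$ on $\T^s$, let $\E_AF$ and $\E_GF$ be the averages of
$F(\xi_1(a),\ldots,\xi_s(a))$ over $a\in A$ and over $a\in G$. Let $\E_YF$ be its Haar average over
$Y$.

\begin{proposition}
\label{p:sample}
Let $\log n\geq C_1(s+\log\frac1\tau)^4$, where $C_1$ is a large absolute constant, and let
$A\subset G$ be a random set of size $m\geq\Lambda/\tau$. With probability at least $1-1/n$, for
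all $\xi$, all $I\subset[s]$ and all $\phi\in\cF_I$,
\begin{equation}
\label{e:reg}
\E_A\phi\leq\E_Y(e^\phi-1)+\tau(\rho(I)+5).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
We first compare $G$ with $Y$. If $\|v\|_\infty\leq M$, then $\xi^v=1$ if and only if $v\in R$, and
so $\E_Gz^v=\E_Yz^v$. The Fej\'er kernel $K_M$ of degree $M$ satisfies
$\int|w-1|^2K_M(w)\,dw=2/(M+1)$. Convolving $e^\phi$ with $K_M$ in each variable therefore changes
it by at most $sL\sqrt{2/(M+1)}\leq\tau/2$. The result has degree at most $M$ in each variable.
Hence
\begin{equation}
\label{e:transfer}
|\E_Ge^\phi-\E_Ye^\phi|\leq\tau.
\end{equation}

Next we count the possible groups $R$. A maximal linearly independent family of short relations
generates a subgroup of index at most $(\sqrt sM)^s$ in $R$, by Hadamard's inequality. Adding a
short relation outside the current subgroup at least halves the index. So $R$ is generated by
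$O(s\log M)$ vectors in $[-M,M]^s$, and there are $\exp(O(s^2\log^2M))$ possibilities.

For each $I$, fix a $\tau e^{-s}$-net $\mathcal N_I\subset\cF_I$ in the uniform norm, of size
$(e^s/\tau)^{O(s)}$. If $C_1$ is large, there are at most $n$ triples $(R,I,\phi)$ with
$\phi\in\mathcal N_I$. Fix such a triple and a value of $\pi_I\xi\in\pi_I\Gamma_R$. These determine
$\phi(\xi(a))$ as a function of $a$. By Maclaurin's inequality for elementary symmetric means, the
expectation of $\exp(m\E_A\phi)$ is at most
$(\E_Ge^\phi)^m\leq\exp(m\E_G(e^\phi-1))$. Markov's inequality and the bound $m\tau\geq\Lambda$
give
\[
\Pr\big[\,\E_A\phi>\E_G(e^\phi-1)+\tau(\rho(I)+2)\,\big]\leq e^{-\Lambda(\rho(I)+2)}
\leq\frac{1}{n^2|\pi_I\Gamma_R|}.
\]
With probability at least $1-1/n$, none of these events occurs. Passing from $\mathcal N_I$ to
$\cF_I$ changes each of $\phi$ and $e^\phi$ by at most $\tau$. Now (\ref{e:reg}) follows from
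(\ref{e:transfer}).
\end{proof}

\section{Proofs of Theorems \ref{t:rip} and \ref{t:upper}}
\label{s:upper}

We keep the notation of Section \ref{s:rel}, and assume that $\sqrt{\tau s}\leq c_0$. Fix $A$ and
$\xi$ such that (\ref{e:reg}) holds for all $I$ and $\phi$. Write $\cE(F)=\E_AF-\E_YF$. Let $B$ be
the maximum of $\E_A|f|^2$ over all $f=\sum_{i=1}^sx_iz_i$ with $\|x\|_2\leq1$.

\begin{proposition}
\label{p:main}
There is an absolute constant $C_2$ such that every such $f$ satisfies
\[
\big|\cE(|f|^2)\big|\leq C_2\sqrt{\tau s}\,(1+B).
\]
\end{proposition}

\begin{proof}[\bf Proof]
For $J\subset[s]$ let $f_J=\sum_{i\in J}x_iz_i$ and $w(J)=\sum_{i\in J}|x_i|$. Note that
$w([s])\leq\sqrt s$.

\emph{Step 1: A chain of subsets.} We add the indices in order of decreasing ratio of $w$ to
$\rho$, in the manner of the greedy algorithm for polymatroids \cite{Ed}. Let $j_*$ be the least
integer with $2^{j_*}\geq s^2/\sqrt\tau$. Put $\sigma_j=2^{-j}\sqrt s$ and $J_{-1}=\emptyset$. For
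$0\leq j\leq j_*$, let $J_j$ maximize $w(J)-\sigma_j\rho(J)$ among the sets $J\supset J_{j-1}$.
Maximality implies
\begin{align}
w(J_j\setminus J_{j-1})&\geq\sigma_j\big(\rho(J_j)-\rho(J_{j-1})\big),\label{e:dense}\\
w(I)&\leq\sigma_j\big(\rho(J_j\cup I)-\rho(J_j)\big)\qquad
\text{for all }I\subset[s]\setminus J_j.\label{e:sparse}
\end{align}
Let $D_j=\rho(J_j)+2^{j/2}$. Since $\sum_{j\geq i}\sigma_j\leq2\sigma_i$, it follows from
(\ref{e:dense}) that
\begin{equation}
\label{e:sum}
\sum_{j=0}^{j_*}\sigma_jD_j\leq2w([s])+\sqrt s\sum_{j\geq0}2^{-j/2}\leq6\sqrt s.
\end{equation}
By Claim \ref{c:rho} we have $\rho\leq s$, so (\ref{e:sparse}) gives
$w([s]\setminus J_{j_*})\leq s\sigma_{j_*}$. Thus $|f|^2$ and $|f_{J_{j_*}}|^2$ differ by at most
$2s^22^{-j_*}\leq2\sqrt\tau$ everywhere. In view of (\ref{e:sum}), it suffices to show that for
each $j$
\begin{equation}
\label{e:step}
\big|\cE\big(|f_{J_j}|^2-|f_{J_{j-1}}|^2\big)\big|=O\big(\sqrt\tau\,\sigma_jD_j(1+B)\big).
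\end{equation}
Fix $j$, write $\sigma=\sigma_j$ and $D=D_j$, and let
\[
p=\tfrac12(f_{J_j}+f_{J_{j-1}}),\qquad h=f_{J_j}-f_{J_{j-1}},\qquad p'=p-[p]_\sigma.
\]
The coefficient vectors of $p$ and $h$ have $\ell^2$ norm at most $1$, and
\[
|f_{J_j}|^2-|f_{J_{j-1}}|^2=2\re([p]_\sigma\overline h)+2\re(p'\overline h).
\]
We estimate the two terms separately.

\emph{Step 2: Small values of $p$.} Let $\phi=\pm\sqrt\tau\sigma^{-1}\re([p]_\sigma\overline h)$.
Then $|\phi|\leq\sqrt\tau|h|\leq1$ and $\sqrt\tau\sigma^{-1}\leq2s^2$, so $\phi\in\cF_{J_j}$. We
have $e^\phi-1\leq\phi+\phi^2$ and $\E_Y\phi^2\leq\tau$. Hence (\ref{e:reg}) gives
$\cE(\phi)\leq7\tau D$ for both signs, that is,
\begin{equation}
\label{e:low}
\big|\cE\big(\re([p]_\sigma\overline h)\big)\big|\leq7\sqrt\tau\,\sigma D.
\end{equation}

\emph{Step 3: Large values of $p$.} If $j=0$ then $p'=0$, so let $j\geq1$. List the elements of
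$J_j\setminus J_{j-1}$ as $i_1,\ldots,i_d$, in such a way that the numbers
$y_t=|\cE(p'\overline{z_{i_t}})|$ are nonincreasing. Let
\[
\rho_t=\rho(J_{j-1}\cup\{i_1,\ldots,i_t\})-\rho(J_{j-1}\cup\{i_1,\ldots,i_{t-1}\}).
\]
By (\ref{e:sparse}) for $j-1$, we have $\sum_{t\leq T}|x_{i_t}|\leq2\sigma\sum_{t\leq T}\rho_t$ for
every $T$. Summation by parts now gives
\begin{equation}
\label{e:abel}
|\cE(p'\overline h)|\leq\sum_t|x_{i_t}|y_t\leq2\sigma\sum_t\rho_ty_t
=2\sigma\,\cE\big(\re(p'\overline g)\big),
\end{equation}
where $g=\sum_t\rho_t\omega_tz_{i_t}$ for suitable $\omega_t\in\T$. The order of $z_{i_t}$ modulo
$\langle z_{i_1},\ldots,z_{i_{t-1}}\rangle$ is at least its order modulo any larger subgroup. So by
Claim \ref{c:rho}, $g$ is admissible on $Y$. Also $\sum\rho_t\leq D$. Let
\[
\phi_0=\sqrt\tau\re(p'\overline g),\qquad\phi=\phi_0-\frac{\tau D}{4c_0}|p|^2.
\]
Since $\phi_0\leq\sqrt\tau|p||g|$ and $\sqrt{\tau s}\leq c_0$, we have
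\[
\phi\leq c_0|g|\min\Big\{\frac{|p|}{\sqrt s},\frac{|g|}{D}\Big\},
\]
where the second bound comes from maximizing over $|p|$. In particular $\phi\leq s$. Moreover
$D\leq3s\tau^{-1/4}$, so that $\tau D/(4c_0)\leq s$. Thus $\phi\in\cF_{J_j}$.

By considering the cases $\phi_0\leq1$ and $\phi_0>1$, we see that
\[
e^\phi-1\leq\phi_0+\phi_0^2(1+e^\phi).
\]
The function $\phi_0$ vanishes unless $|p|\geq\sigma\geq\sqrt s/D^2$. Proposition \ref{p:tail},
applied to $p$ and $g$, therefore yields
$\E_Y(e^\phi-1)\leq\E_Y\phi_0+2C_0\tau D$. Substituting this in (\ref{e:reg}) and using
$\E_A|p|^2\leq B$, we obtain
\[
\cE(\phi_0)\leq\tau D\Big(2C_0+6+\frac{B}{4c_0}\Big).
\]
Together with (\ref{e:low}) and (\ref{e:abel}), this proves (\ref{e:step}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:rip}]
Define $\tau$ by $\sqrt{\tau s}=\epsilon\min\{c_0,1/(3C_2)\}$. If $C$ is large enough, then
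Proposition \ref{p:sample} applies. Suppose that $A$ satisfies its conclusion. Any $s$-sparse
function on $G$ of norm $1$ can be written as $\sum_{i=1}^sx_i\xi_i$, with distinct $\xi_i$ and
$\|x\|_2=1$. For this tuple $\xi$, the coordinates $z_i$ are orthonormal on $Y$. So Proposition
\ref{p:main} gives $B\leq1+(1+B)/3$, that is, $B\leq2$. Applying the proposition again, we get
$\big|\E_A|\sum x_iz_i|^2-1\big|\leq\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:upper}]
Let $s=k+1\leq2k$. As $2^\ell\leq n$, we have $\epsilon^{-2}s(\log n+\ell\log s)\leq4m_0$. By
Theorem \ref{t:rip}, $\nu_{k+1}(A)\geq(1-\epsilon)m$ with probability at least $1-1/n$. Now apply
Theorem \ref{t:gap}.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}
\label{s:lower}

Let $n$ be large in terms of $k$ and $\epsilon$. By Theorem \ref{t:gap}, it is enough to show that
$\nu_k(A)<(1-\epsilon)m$ with probability $1-o(1)$.

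Suppose first that $8^m<n$, and divide $\T$ into eight equal arcs. There are two distinct
characters $\chi,\chi'$ whose values lie in a common arc at each point of $A$. The function
$(\chi-\chi')/\sqrt2$ then shows that $\nu_k(A)\leq0.3m$. We may therefore assume that
$m\geq\frac13\log n$.

For $S\subset\ghat$ let $F_S=|S|^{-1}|\sum_{\xi\in S}\xi|^2$. This function has mean $1$ and is
bounded by $|S|$. For two such sets, let $N(S,S')$ be the number of nontrivial characters in
$SS^{-1}\cap S'S'^{-1}$.

\begin{claim}
\label{c:family}
There are an integer $k/2<t\leq k$ and a random $t$-subset $S$ of $\ghat$ such that:

\noindent
(i) the variance of $F_S$ on $G$ is always at least $t/4$;

\noindent
(ii) if $S'$ is an independent copy of $S$, then
\[
\E\exp\Big(\frac{\log n+\ell\log k}{15}\min\Big\{1,\frac{N(S,S')}{k}\Big\}\Big)=1+o(1).
\]
\end{claim}

\begin{proof}[\bf Proof]
We will take $S=K\cdot\{1,\xi,\ldots,\xi^{b-1}\}$, where $K$ is a subgroup and $t=|K|b\geq2$. Such
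a set contains at least $|K|^3(2b^3+b)/3$ solutions of $\eta_1\eta_2=\eta_3\eta_4$. The variance of
$F_S$ is therefore at least $|K|(2b^2+1)/(3b)-1\geq t/4$. This gives (i). For (ii) we distinguish
two cases.

\emph{Case 1: $k^\ell\leq\sqrt n$.} For $1\leq j<k$ and $\eta\in\ghat$, the equation $\xi^j=\eta$
has at most $j^\ell\leq\sqrt n$ solutions. In particular, at least $n/2$ characters have order at
least $k$. Choose $\xi$ uniformly among them, and let $K=\{1\}$ and $b=k$. If $N(S,S')>0$, then
$\xi'^j\in SS^{-1}$ for some $1\leq j<k$. This has probability at most $4k^2/\sqrt n$. The exponent
in (ii) is at most $\frac1{10}\log n$, so the expectation is at most $1+4k^2n^{-2/5}$.

\emph{Case 2: $k^\ell>\sqrt n$.} Now $\ell\to\infty$, and $\log n+\ell\log k\leq3\ell\log k$. The
group $\ghat$ contains a copy of $\Z_p^\ell$ for some prime $p$. Define $d\geq1$ by
$p^{d-1}<k\leq p^d$, and let $b=\lfloor k/p^{d-1}\rfloor$. Choose linearly independent
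$\xi_1,\ldots,\xi_d\in\Z_p^\ell$ uniformly at random, and let $V$ be their span. Put
$K=\langle\xi_1,\ldots,\xi_{d-1}\rangle$ and $\xi=\xi_d$.

There are at most $p^{dj}$ independent $j$-tuples in $V$, and each lies in the independent copy
$V'$ with probability at most $p^{j(d-\ell)}$. So $\dim(V\cap V')=j$ has probability at most
$p^{j(2d-\ell)}$, and in that event $N(S,S')<p^j$. For all integers $y\geq2$ we have
$\min\{1,y/k\}\log k\leq2\log y$. Hence the expectation in (ii) is at most
\[
1+\sum_{j=1}^dp^{j(2d-\ell)}p^{2j\ell/5}=1+o(1).\qedhere
\]
\end{proof}

We now tilt the uniform distribution away from the large values of $F_S$. The function
\[
w_S=1-\frac{8\epsilon}{t}(F_S-1)
\]
is a probability density on $G$, since $\epsilon\leq1/8$. By Claim \ref{c:family}(i), the mean of
$F_S$ with respect to $w_S$ is at most $1-2\epsilon$. Choose $S$ at random, and then choose
$a_1,\ldots,a_m$ independently with density $w_S$. Let $\Pi$ be the resulting density on $G^m$. By
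Chebyshev's inequality, $\sum_iF_S(a_i)<(1-\epsilon)m$ with probability at least
$1-k^2/(\epsilon^2m)$. Thus the set
\[
\Omega=\Big\{(a_1,\ldots,a_m)~:~\sum_i|f(a_i)|^2<(1-\epsilon)m
\text{ for some $k$-sparse $f$ with }\|f\|_2=1\Big\}
\]
has $\Pi$-measure $1-o(1)$.

The Fourier coefficients of $F_S$ lie in $[0,1]$, have sum $t$, and are supported on $SS^{-1}$. The
covariance of $F_S$ and $F_{S'}$ is therefore at most $\min\{k,N(S,S')\}$. As $t>k/2$, it follows
that
\[
\E_{G^m}\Pi^2=\E_{S,S'}\big(\E_G[w_Sw_{S'}]\big)^m
\leq\E_{S,S'}\exp\Big(\frac{256\epsilon^2m}{k}\min\Big\{1,\frac{N(S,S')}{k}\Big\}\Big).
\]
Since $m\leq m_0/4000$, the right side is $1+o(1)$ by Claim \ref{c:family}(ii). Hence
$\E_{G^m}|\Pi-1|=o(1)$, and $\Omega$ has uniform measure $1-o(1)$ as well. Finally, $m^2/n=o(1)$.
So the entries of a uniform element of $G^m$ are distinct with probability $1-o(1)$, and
conditionally on this they form a random $m$-subset of $G$. \qed

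\section{Concluding Remarks}
\label{s:con}

For fixed $k\geq2$ and $\epsilon\leq1/8$, Theorems \ref{t:upper} and \ref{t:lower} locate the
threshold for $\mu_{k-1}(X_{A,k})\geq(1-\epsilon)|A|$ in every large abelian group, up to an
absolute constant factor. The following questions remain open.

\begin{itemize}
\item
Theorem \ref{t:upper} needs a larger $n$ than Theorem \ref{t:bm}. The hypothesis on $n$ is used to
count relation groups and test functions in Proposition \ref{p:sample}. For smaller $n$, Theorem
\ref{t:gap} together with \cite{BIK} shows that
$O(\epsilon^{-5}k\log\frac{2k}{\epsilon}\log n)$ elements suffice, as long as this is at most
$n/2$. Do Theorems \ref{t:upper} and \ref{t:rip} hold when $n$ is only polynomially large in
$k/\epsilon$, respectively $s/\epsilon$?

\item
The constant $C$ produced by our proof is very large, so for small $k$ the bound in Theorem
\ref{t:bm} is numerically better. Does the threshold for $G=\Z_p$ have the form
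$(c(k,\epsilon)+o(1))\log p$, and if so, what is $c(k,\epsilon)$?

\item
Can the factor $k^2$ be reduced in the same way for the balanced Cayley complexes of \cite{M22}
over non-abelian groups?
\end{itemize}

\end{document}
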